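\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\XG}{X^{n}(\Gamma)}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sym}{\operatorname{Sym}^{2}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qs}{\mathbf{s}}
\newcommand{\hL}{\hat{\Lambda}}

\begin{document}

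\title{Canonical rings of Kuga varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the canonical ring of a smooth projective model of the $n$-fold Kuga family of abelian $g$-folds with a ring of Siegel modular forms defined by explicit vanishing conditions, for all $g\geq2$, all $n\geq1$ and all arithmetic groups. We then compute the Kodaira dimension for every type of polarization when $g+n\geq7$. It equals $g(g+1)/2$ with exactly nine exceptions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In this paper we determine which Siegel modular forms give holomorphic pluricanonical forms on a smooth projective model of a Kuga family, and we use the answer to compute Kodaira dimensions for arbitrary polarizations.
Fix a nondegenerate symplectic lattice $\Lambda$ of rank $2g\geq4$. We scale the form so that its type $(d_1,\dots,d_g)$, $d_i\mid d_{i+1}$, has $d_1=1$, and we put $d=d_g$. Let $\G<\Sp(\Lambda)$ have finite index and let $\D$ be the associated Siegel space. For $n\geq1$ let $\XG\to\D/\G$ be the $n$-fold Kuga family. We allow $-1\in\G$.

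Ma \cite[Theorem 1.1]{Ma} identified the $m$-canonical forms on the regular locus of $\XG$ with the space $M_k(\G)$ of modular forms of weight $k=(g+n+1)m$. His main theorem \cite[Theorem 1.2]{Ma} says that, on a certain class of compactifications, these forms have poles of order at most $m$ along the boundary, and at most $m-1$ for cusp forms. The canonical ring lies at the other end of this filtration by pole order. We determine the whole filtration.

Call $\xi\in\mathfrak{sp}(\Lambda_\R)$ \emph{semipositive} if $(v,\xi v)\geq0$ for all $v\in\Lambda_\R$, and put
\[
P(\G)=\{\,\xi\neq0 \text{ semipositive}\mid \exp\xi\in\G\,\}.
\]
For $\xi\in P(\G)$ and $\operatorname{Im}s>0$, the transformation $\exp(s\xi)$ maps $\D$ into itself. If $F\in M_k(\G)$, then $F|_k\exp(s\xi)$ is a power series in $q=e^{2\pi is}$ whose coefficients are holomorphic on $\D$ (\S\ref{ssec: flow}). Let $\ord_\xi F$ be its order in $q$, and set
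\[
\ord F=\min_{\xi\in P(\G)}\ord_\xi F,\qquad
M_k(\G)_{\geq j}=\{\,F\in M_k(\G)\mid \ord F\geq j\,\}.
\]

\begin{theorem}[\S\ref{sec: proof 1}]\label{thm: ring}
Let $X$ be a smooth projective variety containing the regular locus of $\XG$ as the complement of a simple normal crossing divisor $\Delta$. For all $0\leq j\leq m$ we have
\begin{equation}\label{eqn: main}
H^0(X,K_X^{\otimes m}((m-j)\Delta))\simeq M_{(g+n+1)m}(\G)_{\geq j}.
\end{equation}
In particular, the canonical ring of any smooth projective model of $\XG$ is
\[
\bigoplus_{m\geq0}M_{(g+n+1)m}(\G)_{\geq m}.
\]
If instead $X$ is any normal algebraic variety containing $\XG$ as a Zariski open set, with boundary divisor $\Delta$, then the right side of \eqref{eqn: main} injects into the left side, bijectively for $j=0$.
\end{theorem}

The spaces with $j=0$ and $j=1$ consist of all modular forms and of all cusp forms, so these two cases correspond to Ma's theorem. For nilpotent $\xi$, the order is the least value of $\tr(T\xi)$ over the indices $T$ of the nonzero Fourier coefficients at a suitable cusp. When $g+n\geq5$, only nilpotent $\xi$ impose conditions in \eqref{eqn: main}. When $g+n\leq4$, one has to add those with eigenvalues $\pm\pi i/3,0,\dots,0$.

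Ma's lower bound \cite[Theorem 1.3 (2)]{Ma} concerns the Iitaka dimension of the canonical divisor of a possibly singular compactification. Poon, Salvati Manni and Sankaran \cite{PSS} constructed a suitable compactification with canonical singularities for $\G=\Sp(2g,\Z)$ and $g+n\geq6$, and found all the Kodaira dimensions for this group. Poon \cite{Po} applied their construction to type $(1,p)$ with canonical level structure and $n\geq3$. We do not look for a model with canonical singularities. Instead we estimate the order of a pluricanonical form along an arbitrary divisor from the monodromy around that divisor.

By Theorem \ref{thm: ring}, the Kodaira dimension is governed by the \emph{slope}
\[
\mu(\G)=\inf\{\,k/\ord F\mid 0\neq F\in M_k(\G),\ \ord F>0\,\}.
\]

\begin{theorem}[\S\ref{sec: proof 2}]\label{thm: slope}
We have $\mu(\Sp(\Lambda))<8$ unless the type of $\Lambda$ is one of
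\begin{equation}\label{eqn: list}
(1,1),\quad (1,1,1),\quad (1,1,1,1),\quad (1,2),\quad (1,1,2),\quad (1,2,2).
\end{equation}
\end{theorem}

\begin{theorem}[\S\ref{sec: proof 3}]\label{thm: kodaira}
(1) Let $\G=\Sp(\Lambda)$ and $g+n\geq7$. Then $\kappa(\XG)=g(g+1)/2$, with exactly the following exceptions.
\[
\begin{array}{c|cc|cc|c|c|c}
\text{type} & \multicolumn{2}{c|}{(1,1)} & \multicolumn{2}{c|}{(1,1,1)} & (1,1,1,1) & (1,2) & (1,1,2),\ (1,2,2)\\ \hline
n & 5,6 & 7 & 4 & 5 & 3 & 5 & 4\\ \hline
\kappa & -\infty & 0 & -\infty & 0 & 0 & 0 & 1
\end{array}
\]

(2) For all $\Lambda$, $\G$ and $n\geq1$ we have $\kappa(\XG)\geq\kappa(X^n(\Sp(2g,\Z)))$. In particular $\kappa(\XG)=g(g+1)/2$ as soon as $n\geq 8,6,4,2,1$ for $g=2,3,4,5,{\geq}6$ respectively, and these uniform bounds are optimal.
\end{theorem}

The principally polarized case of (1) is the main result of \cite{PSS}, from which we take the entries of the table for those types. For arbitrary polarization, the base $\D/\G$ is of general type when $g\geq16$ by Tai \cite{Ta2}, who also reached $g\geq8$ for special types, and when $g=12$ by Horinaga and Maeda \cite{HM}. These results imply (1) in the corresponding cases. For $g=2$, cusp forms of small weight are also supplied by Gritsenko's lifting \cite{Gr}. When $g+n\leq6$, Theorem \ref{thm: ring} still applies, but we do not estimate the slopes finely enough to give a classification.

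The main tool for Theorem \ref{thm: slope} is the theta constants of a principally polarized variety isogenous to the fourth power of the given one. The passage to this variety is a form of Zarhin's trick \cite{Za}, and sums of squares also enter in \cite{Ta2}. The resulting series are related to quaternionic theta series \cite{Kr} and to the theta series of lattice chains in \cite{BS}. The point is that some of them are nonzero although their analogues for a principal polarization vanish identically, and these have slope below $8$.

Section \ref{sec: prelim} sets up the order of a modular form, and \S\ref{sec: proof 1} contains the proof of Theorem \ref{thm: ring}. Sections \ref{sec: average} and \ref{sec: theta} develop the estimates for slopes. They are applied to Theorem \ref{thm: slope} in \S\ref{sec: proof 2} and to Theorem \ref{thm: kodaira} in \S\ref{sec: proof 3}.

\section{Preliminaries}\label{sec: prelim}

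We write $\ee(x)=e^{2\pi ix}$ and $q^a=\ee(as)$. We identify $\sym\Lambda_\C$ with $\mathfrak{sp}(\Lambda_\C)$ by letting $l^2$ act as $v\mapsto(v,l)l$. Thus $l^2$ is semipositive for real $l$.

\subsection{Charts on the Kuga family}\label{ssec: chart}

Let $\check{\Y}$ be the variety of pairs $(V,z)$ with $V\subset\Lambda_\C$ Lagrangian and $z\in(\Lambda_\C/V)^n$. The group $\Lambda_\C^n\rtimes\Sp(\Lambda_\C)$ acts faithfully on it. The domain $\D$ consists of those $V$ on which $i(v,\bar v)$ is positive definite. If $\Y\subset\check{\Y}$ is its preimage, then $\XG=\Y/(\Lambda^n\rtimes\G)$.

For complementary Lagrangians $J,V_0\subset\Lambda_\C$, the map $(\tau,z)\mapsto(\exp(\tau)V_0,z)$ identifies $\sym J\oplus J^n$ with the open set $V\cap J=0$ of $\check{\Y}$. We call it the \emph{$J$-chart} centered at $V_0$. The groups $\exp(\sym J)$ and $J^n$ act on it by translations, and the stabilizer of $(J,V_0)$ in $\Sp(\Lambda_\C)$ acts linearly. Let $\omega_J$ be a nonzero translation-invariant canonical form on the chart.

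The $m$-canonical form attached to $F\in M_{(g+n+1)m}(\G)$ by \cite[Theorem 1.1]{Ma} lifts to a form $\omega_F$ on $\Y$ that is invariant under $\Lambda_\C^n$. In each chart it reads
\[
\omega_F=F_J(\tau)\,\omega_J^{\otimes m}.
\]
The slash operator on $F$ corresponds to pullback of $\omega_F$. If $J$ and $V_0$ are rational, then $\D$ is the Siegel upper half space in $\sym J$, and $F_J$ is $F$ viewed as a function in the classical way. In any weight it has a Fourier expansion $\sum_Ta(T)\ee(\tr T\tau)$ over rational quadratic forms $T$ on $J$. These are positive semidefinite by the Koecher principle.

\subsection{Toroidal compactification}\label{ssec: toroidal}

Fix a neat normal subgroup $\G'$ of finite index in $\G$. The variety $X^n(\G')$ has a smooth projective toroidal compactification $X^\Sigma$ (\cite[VI.1]{FC}, \cite{Pi}). We use only the following description of it.

For a rational Lagrangian $J$, let $U_J$ be the lattice of translations of the $J$-chart that belong to $\Lambda^n\rtimes\G'$. The torus $(\sym J\oplus J^n)/U_J$ is embedded in a toric variety. The rational points in the support of its fan are the pairs
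\begin{equation}\label{eqn: support}
(N,\beta),\qquad N\in\sym J_\Q \text{ semipositive},\quad \beta\in(N\Lambda_\Q)^n.
\end{equation}
The interior of the closure of $\Y/U_J$ in this toric variety maps to $X^\Sigma$ by a local isomorphism. As $J$ varies, the images cover $X^\Sigma$.

\subsection{Eigenvalues}

The next lemma is a short form of the Reid--Tai computation in \cite[\S10]{Ma}; see also \cite{Ta1}. Braces denote fractional parts.

\begin{lemma}\label{lem: age}
Let $a_1\geq\dots\geq a_g\geq0$ be rational numbers, not all zero, such that the $\ee(\pm a_i)$ are the eigenvalues of a rational matrix. Then $(a_i)=(1/6,0,\dots,0)$ under either of the following assumptions:
\begin{enumerate}
\item $\sum a_i<1/4$;
\item $n\sum a_i+\sum_{i\leq j}\{a_i+a_j\}<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), all Galois conjugates of $\ee(a_i)$ have positive real part. So the order $\ell$ of $\ee(a_i)$ is $1$ or $6$. Indeed, $\ell\neq2$, and the other values are excluded by the conjugate $\ee(b/\ell)$, where $b=(\ell-1)/2$, $\ell/2-1$ or $\ell/2-2$ according as $\ell$ is odd, $0$ mod $4$ or $2$ mod $4$. Hence $a_i\in\{0,1/6\}$, and the claim follows.

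In case (2), let $\rho$ be the left side and $a=\sum a_i$. Then $a<1$, so $a_i+a_j<1$ for $i\neq j$ and $\rho\geq(g+n-1)a\geq2a$. Thus $a<1/2$, which gives $\rho=(g+n+1)a\geq4a$. So (1) holds.
\end{proof}

\subsection{Order along a flow}\label{ssec: flow}

Let $\xi\in P(\G)$. By the symplectic normal form of a semidefinite quadratic form \cite[Theorem 21.5.3]{Ho}, there is a real symplectic basis $l_i,m_i$ in which $\xi=\xi_0+N$, where $\xi_0=2\pi\sum a_i(l_i^2+m_i^2)$ with $a_i\geq0$, and $N$ is a sum of some of the $l_i^2$ with $a_i=0$. The eigenvalues $\ee(\pm a_i)$ of $\exp\xi\in\G$ are roots of unity by Kronecker's theorem. Choose $\ell\geq1$ with all $\ell a_i\in\Z$ and $\exp(\ell\xi)\in\G'$, and put $t=q^{1/\ell}$. Since $\exp(\ell\xi)=1+\ell N$, we have $N\in\sym J_\Q$ for some rational Lagrangian $J$.

The flow $\exp(sN)$ is the translation $\tau\mapsto\tau+sN$ of the $J$-chart, so it maps $\Y$ into itself for $\operatorname{Im}s>0$. The element $\xi_0$ fixes a point $V_0\in\D$ and has eigenvalues $2\pi ia_i$ on $\bar V_0$. In the $\bar V_0$-chart centered at $V_0$, the domain $\D$ is the unit ball of symmetric matrices, and
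\begin{equation}\label{eqn: contraction}
\exp(s\xi_0)(\tau,z)=(u\tau u,uz),\qquad u=\operatorname{diag}(q^{a_1},\dots,q^{a_g}).
\end{equation}
This is a holomorphic map $\{|t|<1\}\times\Y\to\Y$.

Let $F\in M_k(\G)$. The function $F|\exp(sN)=\sum a(T)\ee(\tr T\tau)q^{\tr TN}$ is holomorphic for $|t|<1$. To apply $\exp(s\xi_0)$ to it, we substitute \eqref{eqn: contraction} and multiply by $(\det u)^k$. Therefore $F|\exp(s\xi)$ is holomorphic in $t$ and divisible by $q^{k\sum a_i}$. It is invariant under $s\mapsto s+1$, so it is a power series in $q$. This justifies the definition of $\ord_\xi F$, which is additive in products. By Lemma \ref{lem: age},
\begin{align}
\ord_NF&=\min\{\,\tr TN\mid a(T)\neq0\,\} &&\text{if $\xi=N$ is nilpotent},\label{eqn: ord nil}\\
\ord_\xi F&\geq k/6 &&\text{otherwise},\label{eqn: ord ell}
\end{align}
and $k/6$ can be replaced by $k/4$ unless $\xi$ has eigenvalues $\pm\pi i/3,0,\dots,0$. The comments following Theorem \ref{thm: ring} are immediate from these formulas.

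\section{Proof of Theorem \ref{thm: ring}}\label{sec: proof 1}

Let $0\neq F\in M_k(\G)$ with $k=(g+n+1)m$.

\subsection{From flows to divisors}

\begin{proposition}\label{prop: sufficient}
Let $E$ be a prime divisor on a normal variety $X$ birational to $\XG$. Then the order of $\omega_F$ along $E$ is at least $\min(\ord F,m)-m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the period map.}
Let $X'$ be the normalization of $X$ in the function field of $X^n(\G')$. Over a general point of $E$ we can choose coordinates in which $X'\to X$ is $(t,w)\mapsto(q,w)=(t^\ell,w)$ and $E=\{q=0\}$. We may assume that $X'\dashrightarrow X^\Sigma$ is holomorphic there and sends $\{t\neq0\}$ into $X^n(\G')$. Lift this map to one of the toric charts of \S\ref{ssec: toroidal}. Each character of the torus pulls back to a power of $t$ times a unit. Taking logarithms and writing $t=\ee(s/\ell)$, we get a lift to $\Y$ of the form
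\[
y(s,w)=u(s)h(t,w).
\]
Here $h$ is a holomorphic map to a rational $J$-chart, and $u(s)$ is the translation by $s(N,\beta)$, with $(N,\beta)$ as in \eqref{eqn: support}, possibly zero.

Averaging $\operatorname{Im}\tau>0$ over a circle $|t|=\text{const}$ shows that $u(ic)h(0,0)\in\Y$ for $c\gg0$. We replace $s$ by $s+ic$, which only rescales $q$. After shrinking the polydisc, $h$ then takes values in a small neighborhood of a point of $\Y$. Let $V_0\in\D$ be the image of $h(0,0)$.

\emph{Step 2: the monodromy.}
There is $\tilde\gamma\in\Lambda^n\rtimes\G$ with $y(s+1,w)=\tilde\gamma y(s,w)$. The image of $y$ contains an open set, so $\tilde\gamma^\ell=u(\ell)$. As $u(\ell)$ is unipotent, $\tilde\gamma$ commutes with every $u(s)$. Thus $\sigma=u(-1)\tilde\gamma$ satisfies
\begin{equation}\label{eqn: equivariance}
\sigma^\ell=1,\qquad h(\ee(1/\ell)t,w)=\sigma h(t,w).
\end{equation}
An element of finite order of $\Lambda_\Q^n\rtimes\Sp(\Lambda_\Q)$ is conjugate to its linear part by an element of $\Lambda_\Q^n$. Translating $y$ by this element preserves $\omega_F$, $N$, $V_0$ and the condition \eqref{eqn: support}. So we may assume that $\sigma\in\Sp(\Lambda_\Q)$. Then $\sigma$ fixes $V_0$, $N$ and $\beta$, and $\sigma\exp N\in\G$.

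\emph{Step 3: an adapted chart.}
Put $I=N\Lambda_\C$ and
\[
J'=I\oplus(\bar V_0\cap I^\perp).
\]
This is a $\sigma$-invariant Lagrangian on which $i(v,\bar v)\leq0$, so it is complementary to $V_0$. In the $J'$-chart centered at $V_0$, the element $\sigma$ acts linearly and $u(s)$ still acts by translations. Let $\ee(a_i)$, $0\leq a_i<1$, be the eigenvalues of $\sigma$ on $J'$. Choose linear coordinates $x_\nu$ on $\sym J'\oplus J'^{\,n}$ which $\sigma$ multiplies by $\ee(c_\nu)$, with $0\leq c_\nu<1$. Put
\[
\rho=\sum_\nu c_\nu=n\sum_i a_i+\sum_{i\leq j}\{a_i+a_j\}.
\]
By \eqref{eqn: equivariance},
\begin{equation}\label{eqn: coordinates}
x_\nu(y(s,w))=b_\nu s+q^{c_\nu}h_\nu(q,w),
\end{equation}
with $h_\nu$ holomorphic and $b_\nu=0$ unless $c_\nu=0$. So $y^*dx_\nu$ is $q^{c_\nu}$ times a $1$-form with a logarithmic pole along $E$. It follows that
\[
y^*\omega_F=q^{m\rho}F_{J'}(y)\,\varphi(q,w)\,(q^{-1}dq\wedge dw)^{\otimes m}
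\]
with $\varphi$ holomorphic. The function $\omega_J/\omega_{J'}$ is invariant under $u(s)$. Its value at $y$ is therefore its value at $h$, which is a unit. Also $F_J(y)$ is bounded, by the Fourier expansion. Hence $F_{J'}(y)$ is bounded. If $\rho\geq1$, we conclude that $\omega_F$ is holomorphic along $E$.

\emph{Step 4: the case $\rho<1$.}
If $\sigma=1$ and $N=0$, then $\beta=0$ and $y$ is a holomorphic map of $(q,w)$ into $\Y$. So $\omega_F$ is again holomorphic along $E$. Assume that we are not in this case.

By Lemma \ref{lem: age}, either $\sigma=1$ or $(a_i)=(1/6,0,\dots,0)$ up to order. Let $\xi_0$ be the principal logarithm of $\sigma$. It is a real polynomial in $\sigma$. If $\sigma\neq1$, its $\ee(1/6)$-eigenline lies in one of the two summands of $J'$. It does not lie in $I$, because $I$ is real and $\ee(-1/6)$ is not an eigenvalue on $J'$. So it lies in $\bar V_0$, which means that $\xi_0$ is semipositive. In both cases
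\[
\xi=\xi_0+N\in P(\G).
\]
The flow $\exp(s\xi_0)$ multiplies $x_\nu$ by $q^{c_\nu}$. By \eqref{eqn: coordinates}, the image of $y(s,w)$ in $\D$ is $\exp(s\xi)\tau(q,w)$, where $\tau$ is the holomorphic map to $\sym J'$ with coordinates $h_\nu$. As $c\to\infty$, the point $\exp(ic\xi_0)\tau(0,0)$ tends to $V_0$. After replacing $s$ by $s+ic$ once more, we may therefore assume that $\tau(0,0)\in\D$.

Since $\exp(s\xi)^*\omega_{J'}=q^\rho\omega_{J'}$, the function $q^{m\rho}F_{J'}(y)$ is the value of $F|\exp(s\xi)$ at $\tau(q,w)$, read in the $J'$-chart. It is divisible by $q^{\ord_\xi F}$, and the proposition follows.
\end{proof}

\subsection{From divisors to flows}

\begin{proposition}\label{prop: necessary}
Let $(X,\Delta)$ be a smooth pair as in Theorem \ref{thm: ring}, and let $0\leq j\leq m$. If $\omega_F\in H^0(K_X^{\otimes m}((m-j)\Delta))$, then $\ord F\geq j$.
\end{proposition}

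\begin{proof}
Let $\xi=\xi_0+N\in P(\G)$, and let $v$ be the vector field that it induces on $\Y$. Take a point where $v\neq0$ and a small polydisc $S$ of codimension one through it, transversal to $v$. Define
\[
\Phi\colon\{0<|q|<1\}\times S\to\XG,\qquad (q,y)\mapsto[\exp(s\xi)y].
\]
Then, in a rational $J$-chart with $N\in\sym J$,
\begin{equation}\label{eqn: pullback}
\Phi^*\omega_F=(F|\exp(s\xi))(y)\cdot\Bigl(\frac{dq}{2\pi iq}\wedge(\iota_v\omega_J)|_S\Bigr)^{\otimes m}.
\end{equation}
By \S\ref{ssec: flow}, $\exp(s\xi)y$ is the translate by $s(N,0)$ of a $\Y$-valued holomorphic function of $(t,y)$. By \S\ref{ssec: toroidal}, it defines a map to $X^\Sigma$ that is holomorphic at $t=0$. Rational functions on $X$ thus pull back to meromorphic functions of $(t,y)$, and hence of $(q,y)$. So $\Phi$ is a meromorphic map to $X$, and it is holomorphic at a general point of $\{q=0\}$.

The form $\omega_F$ is a section of $K_X(\Delta)^{\otimes m}$ vanishing to order $j$ along $\Delta$, and logarithmic forms pull back to logarithmic forms. If $\Phi$ maps $\{q=0\}$ into $\Delta$, then $\Phi^*\omega_F$ has order at least $j-m$ along it. Otherwise it has order at least $0$. By \eqref{eqn: pullback}, the restriction of $F|\exp(s\xi)$ to $S$ is divisible by $q^j$. Since $S$ passes through a general point, $\ord_\xi F\geq j$.
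\end{proof}

\subsection{Completion of the proof}

In both situations of Theorem \ref{thm: ring}, a section on the left side of \eqref{eqn: main} restricts to the regular locus of $\XG$. By \cite[Theorem 1.1]{Ma}, the forms on this locus are exactly the $\omega_F$. The theorem now follows from Propositions \ref{prop: sufficient} and \ref{prop: necessary}. \qed

\medskip

The usual argument with a cusp form of low weight gives the following.

\begin{corollary}\label{cor: slope}
We have $\kappa(\XG)=g(g+1)/2$ if $g+n+1>\mu(\G)$, and $\kappa(\XG)=-\infty$ if $g+n+1<\mu(\G)$.
\end{corollary}

\begin{proof}
The second assertion is clear. For the first, take $F$ of weight $k$ and order $b$ with $c=(g+n+1)b-k>0$. Then $F^\ell M_{\ell c}(\G)$ consists of holomorphic $\ell b$-canonical forms. Its dimension grows like $\ell^{g(g+1)/2}$ for sufficiently divisible $\ell$, and the full ring of modular forms grows no faster.
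\end{proof}

\section{Average order}\label{sec: average}

In \S\ref{sec: average}--\S\ref{sec: proof 2} we take $\G=\Sp(\Lambda)$. Let $\NN(\Lambda)$ be the set of nilpotent elements of $P(\G)$, that is, of nonzero semipositive nilpotent $N$ with $N\Lambda\subset\Lambda$. Its elements of rank one are the positive integer multiples of the elements
\[
l^2/e,\qquad l\in\Lambda \text{ primitive},\quad (l,\Lambda)=e\Z,\quad e>0.
\]
Here $e\mid d$. We call $l^2/e$ a \emph{cusp of type $e$}. The cusps of type $1$ are conjugate under $\G$, since such an $l$ lies in a unimodular plane.

\subsection{Normalized order}

By a \emph{form} we mean a nonzero holomorphic function $f$ on $\D$, of weight $k\in\frac12\Z_{>0}$, some power of which is modular for a subgroup of finite index in $\G$. Formula \eqref{eqn: ord nil} defines $\ord_Nf$ for every rational semipositive nilpotent $N$, and $\ord_{cN}f=c\ord_Nf$. Put
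\[
r_N(f)=\frac{8\ord_Nf}{k},\qquad
\bar r_N(f)=\text{the mean of $r_{\gamma N\gamma^{-1}}(f)$ over $\gamma\in\G$}.
\]
The mean is taken over a finite quotient of $\G$. The product of the $\G$-translates of a power of $f$ is a modular form $F$ for $\G$, called a \emph{norm} of $f$, and $r_N(F)=\bar r_N(f)$.

By multiplying powers of norms, we realize any rational convex combination $\sum t_i\bar r_N(f_i)$ as $r_N(F)$ for a modular form $F$ for $\G$. Since $\ord_NF$ is an integer for $N\in\NN(\Lambda)$, we obtain from \eqref{eqn: ord ell} the criterion
\begin{equation}\label{eqn: criterion}
\sum t_i\bar r_N(f_i)>1\ \text{ for all } N\in\NN(\Lambda)\quad\Longrightarrow\quad\mu(\G)<8.
\end{equation}

The next lemma is a variant of the inequality of Barnes and Cohn \cite{BC}. It shows that for $d\leq3$ it is enough to check \eqref{eqn: criterion} at the cusps.

\begin{lemma}\label{lem: Hermite}
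Let $F\neq0$ be a modular form for $\G$ with $\ord_NF\geq b>0$ at all cusps. Then $\ord_NF\geq\sqrt{3/d}\cdot b$ for every $N\in\NN(\Lambda)$ of rank $r\geq2$.
\end{lemma}

\begin{proof}
Let $I=N\Lambda_\Q$, and let $T$ be the restriction to $I$ of the index of a nonzero Fourier coefficient at some $J\supset I$. For nonzero $l\in\Lambda\cap I$ and $v\in\Lambda^\vee\cap I$, both $l^2$ and $dv^2$ belong to $\NN(\Lambda)$. So $T(l)\geq b$ and $T(v)\geq b/d$.

Let $h=[\Lambda^\vee\cap I:\Lambda\cap I]$, and compute determinants in a basis of $\Lambda\cap I$. If $\gamma_r$ is Hermite's constant, then
\[
\det T\geq(b/\gamma_r)^r,\qquad h^{-2}\det T\geq(b/d\gamma_r)^r.
\]
The map $N$ sends $\Lambda/(\Lambda\cap I^\perp)=\operatorname{Hom}(\Lambda^\vee\cap I,\Z)$ injectively into $\Lambda\cap I$, so $h\det N\geq1$. Therefore
\[
\tr TN\geq r\det(TN)^{1/r}\geq\frac{rb}{\gamma_r\sqrt d}.
\]
Finally $\gamma_r\leq r/\sqrt3$, because $\gamma_2=2/\sqrt3$, $\gamma_3=2^{1/3}$ and $\gamma_r\leq1+r/4$.
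\end{proof}

\begin{lemma}\label{lem: halving}
Assume that $2d_{g-1}\mid d$. If the group of type $(d_1,\dots,d_{g-1},d/2)$ has a modular form with $r_N>1$ at all its cusps, then so does $\G$.
\end{lemma}

\begin{proof}
Put $\Lambda^\sharp=\Lambda+(d/2)\Lambda^\vee$. Then $\Lambda^\sharp/\Lambda\simeq\F_2^2$. The three intermediate lattices have type $(d_1,\dots,d_{g-1},d/2)$ and are permuted transitively by $\G$. Consider the product of the three corresponding translates of the given form, and let $N$ be a cusp of $\Lambda$.

If $N\Lambda^\sharp\subset\Lambda$, then $N$ preserves all three lattices, and each factor has $r_N>1$. Otherwise $N\Lambda^\sharp=\Z v$ with $v\in\Lambda^\sharp\setminus\Lambda$. Then $N\Lambda\subset2\Z v$ and $Nv=0$, so $N/2$ preserves $\Lambda+\Z v$. The other two lattices are preserved by $2N$. The product thus has $r_N>(2+\frac12+\frac12)/3=1$.
\end{proof}

\subsection{Unimodular lattices}\label{ssec: unimodular}

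A \emph{characteristic} of a unimodular symplectic lattice $L$ is a map $\phi\colon L/2L\to\F_2$ with $\phi(x+y)=\phi(x)+\phi(y)+(x,y)$. Let $\epsilon$ and $\epsilon'$ be its vectors of values on the two halves of a symplectic basis. In numerical formulas we read these values as the integers $0$ and $1$. The theta constant
\[
\theta_\phi(\tau)=\sum_{x\equiv\epsilon/2}\ee(\tfrac12{}^tx\tau x+\tfrac12{}^tx\epsilon')
\]
has weight $1/2$, and it is nonzero exactly when $\phi$ is even. The group $\Sp(L)$ permutes the $\theta_\phi$ as it permutes the $\phi$, up to eighth roots of unity \cite{Ig1}. The series shows that
\begin{equation}\label{eqn: classical order}
r_{l^2}(\theta_\phi)=2\phi(l)\qquad\text{for $\phi$ even and $l\in L$ primitive}.
\end{equation}
In rank $2g$, the proportion of nonzero vectors of $L/2L$ with $\phi=1$ is
\begin{equation}\label{eqn: proportion}
\frac{2^{g-1}}{2^g+1}\ \text{ for even }\phi,\qquad \frac{2^{g-1}}{2^g-1}\ \text{ for odd }\phi.
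\end{equation}
These are also the proportions of even and of odd $\phi$ that take the value $1$ on a given nonzero vector.

We use the following modular forms $F_g$ for $\Sp(2g,\Z)$. For $g=2,3$, a norm of an even theta constant has $r_N=4/5$, $8/9$ respectively at the cusps. For $g=4$, the Schottky form is a cusp form of weight $8$ \cite{Ig2}, so $r_N\geq1$. For $g\geq5$, Mumford \cite{Mu} computed the class of the divisor of singular theta divisors. Removing the theta-null divisor leaves an effective divisor of weight and boundary order
\[
k=\frac{(g+3)g!}{2}-2^{g-2}(2^g+1),\qquad b=\frac{(g+1)!}{12}-2^{2g-5}.
\]
Here $8b-k=(g-5)g!/6+2^{g-2}>0$. So for $g\geq5$ we have a modular form $F_g$ with $r_N>1$ at the cusps, which vanishes only where the theta divisor is singular.

\section{Quaternionic theta constants}\label{sec: theta}

In this section $d$ is odd or squarefree. Let $R$ be the ring of quaternions with $\Z$-basis $U=\{1,\qi,\qj,\qk\}$. This basis is orthonormal for $\langle x,y\rangle=\operatorname{Re}(x\bar y)$. Put $\qs=1+\qi+\qj+\qk$, and let $\mathfrak m\subset R$ be the ideal of elements of even norm. The ring $R/2R$ is commutative. An element of odd norm is congruent modulo $2$ to $u$ or $u+\qs$ for some $u\in U$.

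\subsection{A unimodular lattice}

Choose $\alpha\in R$ of norm $d$ with coprime coordinates. It exists by Jacobi's four-square formula. We have $R/\alpha R\simeq(\Z/d)^2$. At odd primes this follows from $R\otimes\Z_p\simeq M_2(\Z_p)$, and at $2$ it follows from $4\nmid d$.

For $e\mid d$, the right ideal $eR+\alpha R$ thus has index $e^2$. The form $\langle\ ,\ \rangle/e$ is integral on it, hence unimodular, and so it represents $1$ because $\gamma_4<2$. Therefore
\[
eR+\alpha R=\alpha_eR
\]
for some $\alpha_e$ of norm $e$. We take $\alpha_1=1$ and $\alpha_d=\alpha$.

Give $\Lambda_\Q\otimes R$ the tensor product form, and set
\[
\LL=\Lambda\otimes R+\Lambda^\vee\otimes\alpha R.
\]
This is a right $R$-module on which $\G$ acts. Write $\Lambda$ as an orthogonal sum of planes with bases $l_j,m_j$, where $(m_j,l_j)=d_j$. Then $\LL$ is unimodular, with symplectic basis
\[
(l_j/d_j)\otimes\alpha_{d_j}u,\quad (m_j/d_j)\otimes\alpha_{d_j}u\qquad(1\leq j\leq g,\ u\in U).
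\]
We record the values of a characteristic $\phi$ of $\LL$ on this basis as the $u$-coordinates of quaternions $\epsilon_j$ and $\epsilon_j'$. The pullback of $\theta_\phi$ by $V\mapsto V\otimes R$ has weight $2$. In the symplectic basis $l_j,m_j/d_j$ of $\Lambda_\Q$ it is
\begin{equation}\label{eqn: Theta}
\Theta_\phi(\tau)=\sum_{x_j\in R+\epsilon_j/2}\ee\Bigl(\frac12\sum_{i,j}\tau_{ij}\langle\alpha_{d_i}x_i,\alpha_{d_j}x_j\rangle+\frac12\sum_j\langle x_j,\epsilon_j'\rangle\Bigr).
\end{equation}

Let $N\in\NN(\Lambda)$ and $I=N\Lambda_\Q$. Put $\LL_I=\LL\cap(I\otimes R)$ and
\[
M=\operatorname{Hom}(\LL_I,\Z)=\LL/\LL_I^\perp.
\]
As $N$ preserves $\LL$, the form $B(x,y)=(x,Ny)$ on $M$ is integral, positive definite and $U$-invariant. The restriction $\phi|_{\LL_I}$ is linear, so it is a class in $M/2M$. Expanding $\theta_\phi$ in a symplectic basis of $\LL$ adapted to $\LL_I$, we get
\begin{equation}\label{eqn: lattice bound}
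r_N(\Theta_\phi)\geq\tfrac12\min\{\,B(x,x)\mid x\in M,\ x\equiv\phi|_{\LL_I}\,\}.
\end{equation}
For a cusp $N=l^2/e$, the vectors $b_u=(l/e)\otimes\alpha_eu$ lie in $\LL_I$, and $N$ acts on $\LL$ as $\sum_ub_u^2$. Hence $B(x,x)=\sum_ux(b_u)^2$ and
\begin{equation}\label{eqn: cusp bound}
r_N(\Theta_\phi)\geq\frac12\sum_{u\in U}\phi((l/e)\otimes\alpha_eu).
\end{equation}

\subsection{The prime $2$}\label{ssec: two}

Put $\hL=\Lambda\otimes\Z_2$, $W=\hL/2\hL^\vee$ and $W'=\hL^\vee/\hL$. Thus $W'=0$ when $d$ is odd. By strong approximation $\G$ is dense in $\Sp(\hL)$, which surjects onto $\Sp(W)\times\Sp(W')$.

Since $4\nmid d$, every primitive $l\in\hL$ lies in a plane that splits off orthogonally. If $l\notin2\hL^\vee$ this is clear. Otherwise take the span of $l$ and $2v$, where $v\in\hL^\vee$ and $(v,l)=1$. This has two consequences.
\begin{enumerate}
\item[(a)] $\Sp(\hL)$ is transitive on $\hL\setminus2\hL^\vee$ and on $\hL^\vee\setminus\hL$.
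\item[(b)] For every isotropic subspace $I$, the lattice $\hL$ is an orthogonal sum of planes such that $I\otimes\Q_2$ is spanned by one basis vector from each of $\dim I$ of them. This follows by induction on $\dim I$.
\end{enumerate}

The map $(v,v')\mapsto v\otimes1+v'\otimes\alpha$ induces a $\G$-equivariant surjection $W\oplus W'\to\LL/\LL\mathfrak m$, where the second term is omitted for odd $d$. Both sides have dimension $2g$, so it is an isomorphism.

Suppose that $\phi$ is \emph{$\qi$-invariant}, meaning that $\phi(x\qi)=\phi(x)$. Then
\[
\delta_\phi(x)=\phi(x)+\phi(x\qj)
\]
is a $U$-invariant linear form on $\LL/2\LL$, hence a linear form on $W\oplus W'$. We call such a linear form \emph{regular} if it is nonzero on $W$, and also nonzero on $W'$ when $d$ is even. The regular linear forms make up one $\G$-orbit.

\begin{lemma}\label{lem: higher rank}
Let $N\in\NN(\Lambda)$ have rank at least $2$.

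(1) Let $f\neq0$ be a homogeneous polynomial of positive degree in some $\Theta_\phi$, where the $\phi$ are $\qi$-invariant and have the same regular $\delta_\phi$. Then $\bar r_N(f)>1$.

(2) If $\phi$ is $\qi$-invariant, $\delta_\phi=0$ and $\phi|_{\LL_I}\neq0$, then $r_N(\Theta_\phi)\geq2$.
\end{lemma}

\begin{proof}
Let $x\in M$ represent $\phi|_{\LL_I}$. Then $x\qi\equiv x$ modulo $2M$, so $x=y(1+\qi)$ with $y=x(1-\qi)/2\in M$. We have $B(x,x)/2=B(y,y)$, and $\delta_\phi|_{\LL_I}$ is the class of $x(1+\qj)=y\qs$.

By (b), the modules $\LL_I$ and $M$ are $2$-adically free over $R$. Moreover $\LL_I/\LL_I\mathfrak m=\bar I\oplus\bar I'$ with $\bar I\subset W$ and $\bar I'\subset W'$ of total dimension $\dim I$. By freeness, $y\mapsto y\qs$ identifies $M/M\mathfrak m$ with the dual of $\bar I\oplus\bar I'$. So the class of $y$ in $M/M\mathfrak m$ is $c=\delta_\phi|_{\bar I\oplus\bar I'}$.

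The parity of $B(y,y)$ is additive and $U$-invariant, so it is a linear function of $c$. With \eqref{eqn: lattice bound} this proves (2). Since $\dim I\geq2$, this linear function vanishes at some $c_0\neq0$. By \eqref{eqn: lattice bound},
\[
r_N(f)\geq1\ \text{ if } c\neq0,\qquad r_N(f)\geq2\ \text{ if } c=c_0.
\]
When we average over $\G$, the restrictions of $\delta_\phi$ to $W$ and (for even $d$) to $W'$ are independent and uniformly distributed among the nonzero linear forms. So $c=c_0$ occurs strictly more often than $c=0$, which proves (1).
\end{proof}

\begin{lemma}\label{lem: balanced}
Let $d$ be even and $\alpha\equiv1+\qj$ modulo $2$. If $\phi$ is $\qi$-invariant and $\delta_\phi$ is regular, then the right side of \eqref{eqn: cusp bound} has mean $1$ on every $\G$-orbit of cusps.
\end{lemma}

\begin{proof}
If $z\in\LL$ is a pure tensor and $x'$ has odd norm, then
\begin{equation}\label{eqn: delta}
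\phi(z\alpha x')=\phi(z\bar\alpha x')=\phi(z(1+\qj))=\delta_\phi(z).
\end{equation}
Indeed, $(1+\qj)x'$ is congruent to $1+\qj$ or $(1+\qj)\qi$ modulo $2$, and $(z,z\qj)=0$.

Fix $x=\alpha_eu$ and put $\psi(v)=\phi(v\otimes x)$. It suffices to show that $\psi$ has mean $1/2$ on the $\Sp(\hL)$-orbit of $l/e$.

If $e$ is odd, this orbit is $\hL\setminus2\hL^\vee$. Choose $v'\in\Lambda^\vee$ with $\delta_\phi(v'\otimes\alpha)=1$, and put $v_0=dv'$. Then $v_0\otimes x=(v'\otimes\alpha)\bar\alpha x$.

If $e$ is even, the orbit is $\hL^\vee\setminus\hL$, and $x=\alpha x'$ with $x'\in R\otimes\Z_2$ of odd norm. Choose $v_0\in\Lambda$ with $\delta_\phi(v_0\otimes1)=1$. Then $v_0\otimes x=(v_0\otimes1)\alpha x'$.

In both cases $\psi(v_0)=1$ by \eqref{eqn: delta}. Translation by $v_0$ preserves the orbit, and $(v,v_0)\langle x,x\rangle$ is even for $v$ in it. So $\psi(v+v_0)=\psi(v)+1$.
\end{proof}

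\section{Proof of Theorem \ref{thm: slope}}\label{sec: proof 2}

For $d=1$ and $g\geq5$, use $F_g$ and Lemma \ref{lem: Hermite}. Assume now that $d>1$. When we use \S\ref{sec: theta}, we write $\alpha=a_0+a_1\qi+a_2\qj+a_3\qk$ and $q_j=\ee(d_j\tau_{jj}/2)$.

\subsection{Odd $d$}\label{ssec: odd}

Here $\LL/2\LL=\Lambda\otimes R/2R$. So a characteristic $\phi$ is the same as four characteristics $\phi_u=\phi(\cdot\otimes u)$ on $\Lambda/2\Lambda$. The group $\G$ is transitive on the nonzero vectors of $\Lambda/2\Lambda$.

First let $d=3$ and $\alpha=\qi+\qj+\qk$. Take $\epsilon_1=\epsilon_g=\qk$ and $\epsilon_1'=\epsilon_g'=\qj$, with all other entries zero. For diagonal $\tau$, the series $\Theta_\phi$ is a product of even theta constants of genus one, so $\Theta_\phi\neq0$. Modulo $2$ we have $\alpha u\equiv\sum_{v\neq u}v$ and $u\equiv\sum_{v\neq u}\alpha v$, with $v$ running over $U$. It follows that $\phi(\cdot\otimes u)$ and $\phi(\cdot\otimes\alpha u)$ are odd for $u=1,\qi$ and even for $u=\qj,\qk$. By \eqref{eqn: cusp bound} and \eqref{eqn: proportion}, at every cusp
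\[
\bar r_N(\Theta_\phi)\geq\frac{2^{g-1}}{2^g-1}+\frac{2^{g-1}}{2^g+1}=\frac{4^g}{4^g-1}>1.
\]
Lemma \ref{lem: Hermite} completes this case.

Now let $d>3$. We shall find odd characteristics $\psi,\psi'$ such that $\Theta_\phi\neq0$ for
\[
(\phi_1,\phi_\qi,\phi_\qj,\phi_\qk)=(\psi,\psi,\psi',\psi').
\]
Let us see that this suffices. We have $\sum_u\phi_u=0$, so $\phi(\cdot\otimes(u+\qs))=\phi_u$. The right side of \eqref{eqn: cusp bound} is therefore $\psi(l)+\psi'(l)$, whose mean is $2^g/(2^g-1)>1$. Let $N$ have higher rank. If $\psi\neq\psi'$, then $\delta_\phi$ is regular and Lemma \ref{lem: higher rank} (1) applies. If $\psi=\psi'$, then Lemma \ref{lem: higher rank} (2) gives $r_N(\Theta_\phi)\geq2\psi(l)$ for any primitive $l\in\Lambda\cap I$, and the mean is again greater than $1$.

Permute the coordinates of $\alpha$ so that $a_1\equiv a_2\equiv a_3\not\equiv a_0$ modulo $2$. Then $\phi(\cdot\otimes\alpha u)=\phi_u$. We take $\epsilon_j=\epsilon_j'=0$ for $1<j<g$, and set the corresponding $q_j$ equal to $0$ in \eqref{eqn: Theta}. What remains is a sum over two quaternions $x=x_1$ and $y=x_g$, coupled by the factor $\ee(\tau_{1g}\langle x,\alpha y\rangle)$. Let $\vartheta_{00}$ and $\vartheta_{11}$ be the usual Jacobi theta functions.

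\emph{Case 1: $|a_1|,|a_2|,|a_3|$ are not all equal.}
We may assume that $|a_2|\neq|a_3|$. Take $\epsilon_1=\epsilon_1'=1+\qi$ and $\epsilon_g=\epsilon_g'=\qj+\qk$. Then $\psi$ is odd on the first plane only and $\psi'$ on the last plane only, so both are odd. Differentiate twice in $\tau_{1g}$ at $\tau_{1g}=0$. By parity, the only monomial of $\langle x,\alpha y\rangle^2$ that contributes is $\langle x,1\rangle\langle x,\qi\rangle\langle y,\qj\rangle\langle y,\qk\rangle$. Its coefficient is
\[
2\bigl(\langle1,\alpha\qj\rangle\langle\qi,\alpha\qk\rangle+\langle1,\alpha\qk\rangle\langle\qi,\alpha\qj\rangle\bigr)=2(a_3^2-a_2^2)\neq0.
\]
The derivative is thus a nonzero multiple of $(\vartheta_{11}'\vartheta_{00})^2(\tau_{11},0)\cdot(\vartheta_{11}'\vartheta_{00})^2(d\tau_{gg},0)$.

\emph{Case 2: $|a_1|=|a_2|=|a_3|$.}
The coordinates of $\alpha$ are coprime and $d>3$, so none of them is zero. Take $\epsilon_1=\epsilon_1'=\qs$ and $\epsilon_g=\epsilon_g'=0$. Then $\psi=\psi'$ is odd. The coefficient of $q_g$ is
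\[
\sum_{v\in\pm U}\ \prod_{u\in U}\vartheta_{11}(\tau_{11},\langle u,\alpha v\rangle\tau_{1g})=8\prod_{i=0}^3\vartheta_{11}(\tau_{11},a_i\tau_{1g})\neq0.
\]
The equality holds because right multiplication by $v$ permutes the coordinates with an even number of sign changes. This completes the case of odd $d$.

\subsection{Even squarefree $d$}\label{ssec: even}

In this subsection we exclude the types $(1,\dots,1,2)$ and $(1,2,\dots,2)$. So either $d>2$, or $d_2=1$ and $d_{g-1}=d=2$.

Choose $\alpha$ with $a_0,a_2$ odd and $a_1,a_3$ even. If $d>2$, we can arrange that
\begin{equation}\label{eqn: generic alpha}
(|a_0|,|a_1|)\neq(|a_2|,|a_3|).
\end{equation}
Indeed, if equality holds, then $d=2(a_0^2+a_1^2)$ with $a_1\neq0$, and we replace $\alpha$ by $(a_0+a_1)+(a_0-a_1)\qj$.

Take all $\epsilon_j=0$ and all $\epsilon_j'=\qj+\qk$, except that $\epsilon_1'=\epsilon_g'=0$ when $d=2$. Let $\Theta_{++}$ be the resulting series. Define $\Theta_{-+}$, $\Theta_{+-}$ and $\Theta_{--}$ by adding $\qs$ to $\epsilon_1'$, to $\epsilon_g'$, or to both. This changes the sign of $q_1$, of $q_g$, or of both. The four characteristics are $\qi$-invariant and have the same $\delta_\phi$. It is regular, because $\epsilon_j'=\qj+\qk$ occurs both for an odd and for an even $d_j$. Put
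\[
G=\Theta_{++}\Theta_{--}-\Theta_{+-}\Theta_{-+}.
\]

We first check that $G\neq0$. Let $\zeta=\ee(\tau_{1g})$, and let $\chi(u)=(-1)^{\langle u,\epsilon_1'\rangle}$, which is a character of the group $\pm U$. The coefficient of the monomial $q_1q_g$ in $G$ is
\[
4\sum_{u,v\in\pm U}\chi(u)\chi(v)(\zeta^{\langle u,\alpha v\rangle}-1)
=32\sum_{u\in U}\chi(u)(\zeta^{\langle u,\alpha\rangle}+\zeta^{-\langle u,\alpha\rangle}-2).
\]
For $d=2$ this is nonzero because $\chi=1$. For $d>2$ it is nonzero by \eqref{eqn: generic alpha}.

By Lemma \ref{lem: higher rank}, $\bar r_N(G)>1$ when $N$ has rank at least $2$. Let $N=l^2/e$ be a cusp. The first sign change adds to $\phi$ a linear form on $W\oplus W'$ that vanishes on $W'$. The second adds one that vanishes on $W$. The class of $(l/e)\otimes\alpha_eu$ lies in $W$ for odd $e$ and in $W'$ for even $e$. So one of the two sign changes does not affect \eqref{eqn: cusp bound}, and this inequality gives the same bound for both terms of $G$. That bound holds for $G$, and it has mean $1$ by Lemma \ref{lem: balanced}.

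At $N=l_1^2$ the bound is $0$. But $G$ is odd in $q_1$, so $r_N(G)>0$ there. Consequently $\bar r_N(G)\geq1$ at all cusps, with strict inequality at those of type $1$.

For $e\mid d$, consider the lattice $\Lambda\cap e\Lambda^\vee$ with the form divided by $e$. This operation interchanges the two Jordan components at each prime dividing $e$. It preserves $\G$, $d$ and the hypothesis of this subsection, and it turns cusps of type $e$ into cusps of type $1$. Apply the construction to each of these lattices. The mean of the resulting functions $\bar r_N(G)$ satisfies \eqref{eqn: criterion}.

\subsection{Type $(1,\dots,1,2)$}\label{ssec: 112}

The dual type $(1,2,\dots,2)$ has the same group, so it needs no separate treatment. For $g\geq5$, apply Lemmas \ref{lem: halving} and \ref{lem: Hermite} to $F_g$.

Let $g\leq4$, and let $\Lambda'$ be one of the three unimodular overlattices of $\Lambda$. Then $\Lambda/2\Lambda'=\eta^\perp$, where $\eta$ is the nonzero element of $2\Lambda^\vee/2\Lambda'$. Let $\Pi_{\Lambda'}$ be the product of the even theta constants $\theta_\phi$ of $\Lambda'$ with $\phi(\eta)=1$.

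There are $2^{2g-2}$ factors. For $l\not\equiv0,\eta$, the number of factors with $\phi(l)=1$ is $2^{2g-3}$ if $(l,\eta)=0$, and $2^{g-2}(2^{g-1}-1)$ if $(l,\eta)=1$. The cusps of type $2$ have the form $2v^2$ with $v\in\Lambda^\vee\setminus\Lambda$. So \eqref{eqn: classical order} gives
\begin{equation}\label{eqn: Pi}
r_N(\Pi_{\Lambda'})=
\begin{cases}
2-2^{2-g} & \text{at cusps $2v^2$ of type $2$ with $v\in\Lambda'$},\\
1 & \text{at all other cusps}.
\end{cases}
\end{equation}
Let $\Pi$ be a norm of $\Pi_{\Lambda'}$. By \eqref{eqn: Pi} and Lemma \ref{lem: Hermite},
\begin{equation}\label{eqn: norm Pi}
r_N(\Pi)\geq
\begin{cases}
1 & \text{at cusps of type $1$},\\
(4-2^{2-g})/3 & \text{at cusps of type $2$},\\
\sqrt{3/2} & \text{in rank at least $2$}.
\end{cases}
\end{equation}
For $g=4$ it remains to find a form with $\bar r_N>1$ at the cusps of type $1$. Giving it a small weight in a convex combination with $\Pi$ will then yield \eqref{eqn: criterion}. We obtain it by restricting $F_5$, using the heat equation in the manner of Andreotti and Mayer \cite{AM}.

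\begin{lemma}\label{lem: smooth}
Let $\mathcal S$ be the locus $\tau_{15}=\tau_{25}=\tau_{35}=0$, $\tau_{45}=1/2$ in the Siegel space of genus $5$. The theta divisor is smooth at a general point of $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose not. On some open subset of $\mathcal S$ there is then a holomorphic section $x(\tau)$ at which $\theta(\tau,x)$ has constant multiplicity $\nu\geq2$. Write $x=(x',x_5)$. For a derivative $D$ in $x$ of order $\nu-2$, differentiate $D\theta(\tau,x(\tau))=0$ along $\mathcal S$. By the heat equation, the leading form of $\theta$ at $x(\tau)$ is killed by $\partial_5^2$ and by all $\partial_i\partial_j$ with $i,j\leq4$. So $\nu=2$, and the leading form is $x_5\lambda(x')$ for a linear form $\lambda\neq0$.

Next differentiate $\partial_k\theta(\tau,x(\tau))=0$ in $\tau_{ij}$, for $i,j,k\leq4$. This gives $\partial_i\partial_j\partial_k\theta=c_{ij}\lambda_k$ at $x(\tau)$, for some $c_{ij}$. By symmetry, the cubic term in $x'$ is a multiple of $\lambda^3$.

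Let $\tau'$ be the upper left block of size $4$ and $p=(0,0,0,1/2)$. For fixed $x_5$, the function $\theta(\tau,x)$ is a nonzero member of the pencil spanned by $\theta(\tau',x')$ and $\theta(\tau',x'+p)$. So some member of this pencil has a point where its $2$-jet vanishes and its cubic term is a cube, possibly zero. By properness this is a closed analytic condition on $\tau'$. It holds on an open set, hence everywhere.

Now let $\tau'$ be the period of the product of a nonhyperelliptic Jacobian of genus $3$ and an elliptic curve. Every member of the pencil is then a product $f_1(x_1,x_2,x_3)f_2(x_4)$, where $f_1$ has a smooth zero divisor and $f_2$ is a theta function of degree $2$. If the $2$-jet vanishes at a point, the cubic term is $x_4^2$ times a nonzero linear form in $x_1,x_2,x_3$. This is not a cube, a contradiction.
\end{proof}

In the unimodular lattice of rank $10$ with symplectic basis $l_i,m_i$, the vectors $l_1,\dots,l_4,m_1,m_2,m_3,2m_4+l_5$ span a copy of $\Lambda$. Its orthogonal complement is spanned by $l_5$ and $2m_5+l_4$, and $\mathcal S$ is the product of the two Siegel spaces. By Lemma \ref{lem: smooth}, the restriction of $F_5$ to $\D\times\{\tau_{55}\}$ is nonzero for general $\tau_{55}$. It has $r_{l^2}>1$ for every nonzero $l\in\Lambda$, as required. This proves Theorem \ref{thm: slope} for all squarefree $d$.

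\subsection{The remaining types}

Suppose that $p^2\mid d$ for a prime $p$. The lattice $\Lambda_0=\Lambda+(d/p)\Lambda^\vee$ is integral and $\G$-invariant. Its type is obtained by lowering the largest $p$-adic valuations of the $d_j$ by $2$. We have $\mu(\G)\leq\mu(\Sp(\Lambda_0))$. By induction on the discriminant, we may assume that $\Lambda_0$ belongs to the list \eqref{eqn: list}. By \S\ref{ssec: odd} we may also assume that $d$ is even. Thus $d=4$, $d=8$, or $d=2p^2$ with $p$ odd. Let $F$ be the form $F_g$ if $\Lambda_0$ is unimodular, and the form $\Pi$ for $\Sp(\Lambda_0)$ otherwise.

First let $d=4$. Either $\Lambda_0$ is unimodular or $\Lambda$ has type $(1,2,4)$. The symplectic space $\Lambda_0/2\Lambda_0^\vee$ is an orthogonal sum $W_1\oplus W_2$ of nonzero $\G$-invariant subspaces, where $W_1$ is the image of $\Lambda$. Call $N\in\NN(\Lambda)$ \emph{special} if it is a cusp $l^2$ of type $1$ for $\Lambda_0$. In that case the transvection in $l$ preserves $W_1$, so the class of $l$ lies in $W_1$ or in $W_2$.

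Fix a unimodular $\Lambda'\supset\Lambda_0$. Let $H$ be the product of the $\theta_\phi$ for which $\phi|_{\Lambda_0}$ is pulled back from the sum of an odd characteristic on $W_1$ and an odd characteristic on $W_2$. These $\phi$ are even, so $H\neq0$. By \eqref{eqn: classical order} and \eqref{eqn: proportion}, $r_N(H)\geq2^{g-1}/(2^{g-1}-1)$ for every special $N$. The same bound holds for $\bar r_N(H)$, since the special elements form a $\G$-stable set. Together with Lemma \ref{lem: Hermite} and \eqref{eqn: norm Pi}, this gives the following lower bounds.
\[
\begin{array}{c|cc|c|c}
\Lambda_0 & r_N(F),\ \text{special} & r_N(F),\ \text{other} & \bar r_N(H),\ \text{special} & t\\ \hline
(1,1) & 4/5 & 4\sqrt3/5 & 2 & 1/4\\
(1,1,1) & 8/9 & 8\sqrt3/9 & 4/3 & 1/3\\
(1,1,1,1) & 1 & \sqrt3 & 8/7 & 1/10\\
(1,1,2) & 1 & 7/6 & 4/3 & 1/10
\end{array}
\]
In each row $(1-t)r_N(F)+t\bar r_N(H)>1$ for all $N\in\NN(\Lambda)$. So $\mu(\G)<8$.

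Finally let $d=8$ or $d=2p^2$. Then $\Lambda_0$ is not unimodular, so $g\leq3$ and $F=\Pi$. After passing to the dual lattice if necessary, either $\Lambda$ has type $(1,8)$, $(1,1,8)$ or $(1,2,8)$, or $d=2p^2$ and $d_{g-1}$ is odd. By Lemma \ref{lem: halving} and the cases already proved, $\G$ has a modular form $H$ with $r_N(H)>1$ at all cusps. By \eqref{eqn: norm Pi}, $\frac9{10}r_N(F)+\frac1{10}r_N(H)>1$ for all $N\in\NN(\Lambda)$. This completes the proof of Theorem \ref{thm: slope}. \qed

\section{Proof of Theorem \ref{thm: kodaira}}\label{sec: proof 3}

For a principal polarization, assertion (1) is contained in \cite[Theorem 1]{PSS}, which also gives $\kappa=-\infty$ when $g+n\leq6$. Assertion (2) follows from this and (1), since by Theorem \ref{thm: ring} the canonical ring can only grow when $\G$ is replaced by a subgroup.

Let $\G=\Sp(\Lambda)$. Outside the list \eqref{eqn: list}, assertion (1) follows from Theorem \ref{thm: slope} and Corollary \ref{cor: slope}. The types $(1,1,2)$ and $(1,2,2)$ have the same group, hence the same canonical ring. So it remains to treat the types $(1,2)$ and $(1,1,2)$. By \eqref{eqn: norm Pi} we have $\mu(\G)\leq8$, which settles $g+n>7$. Assume from now on that $g+n=7$. The canonical ring is then $\bigoplus_mM_{8m}(\G)_{\geq m}$.

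\subsection{Lower bound}

A power of $\Pi$ belongs to the canonical ring, so $\kappa\geq0$. Let $g=3$. The three forms $\Pi_{\Lambda'}^8$ are permuted by $\G$. By \eqref{eqn: Pi}, Lemma \ref{lem: Hermite} and \eqref{eqn: ord ell}, their elementary symmetric functions belong to the canonical ring. By \eqref{eqn: Pi} the three forms are not proportional. So the ring has transcendence degree at least $2$, and $\kappa\geq1$.

\subsection{Upper bound}

Let $E$ be an elliptic curve and $\mathcal M$ a line bundle of degree $g$ on it. A reduced divisor in $|\mathcal M^{\otimes2}|$ defines a double cover of $E$, whose Prym variety has dimension $g$ and type $(1,\dots,1,2)$. As $E$ varies, this Prym map dominates $\D/\G$. For $g=2$ this is due to Barth \cite{Ba}. For $g=3$ it is a generically injective map between varieties of dimension $6$ \cite{MN}.

Let $C\simeq\mathbb P^1$ be a general conic in $|\mathcal M^{\otimes2}|$. The nonreduced divisors form a hypersurface of degree $4g$, by the Riemann--Hurwitz formula. The universal divisor on $E\times C$ belongs to $|(\mathcal M\boxtimes\mathcal O_{\mathbb P^1}(1))^{\otimes2}|$. The associated double cover is a family of curves over $C$ with $8g$ singular fibers, each irreducible with one node. Each vanishing cycle is nonzero and anti-invariant. So the local monodromy on the Prym lattice is $\exp N$ with $N\in\NN(\Lambda)$, and the Prym period has the form $sN+(\text{holomorphic})$.

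The anti-invariant part of the Hodge bundle is $H^0(\mathcal M)\otimes\mathcal O_{\mathbb P^1}(1)$, of degree $g$. A form in $M_{8m}(\G)_{\geq m}$ therefore pulls back to a section of $\mathcal O_{\mathbb P^1}(8gm)$ that vanishes to order at least $m$ at $8g$ given points. Such sections form a space of dimension one.

Two general points of $|\mathcal M^{\otimes2}|$ lie on such a conic. Hence, for general $E$, the ratio of two nonzero elements of $M_{8m}(\G)_{\geq m}$ is constant on $|\mathcal M^{\otimes2}|$. The pair $(E,\mathcal M)$ is determined up to isomorphism by $j(E)$, so this ratio depends only on $j(E)$. This gives $\kappa\leq1$, and finishes the case $g=3$.

Let $g=2$, and let $A$ be a general surface of type $(1,2)$. By \cite{Ba}, the smooth curves $D$ in its polarizing pencil are double covers of elliptic curves $E$, all with Prym variety dual to $A$, and the pencil contains irreducible nodal curves. The Jacobian of $D$ is isogenous to $A\times E$. So $E$ degenerates at the nodal members, and $j(E)$ is not constant on a general fiber of the Prym map. The ratios above are therefore constant, and $\kappa=0$. \qed

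\begin{thebibliography}{PSS}

\bibitem[AM]{AM} A.~Andreotti, A.~Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa \textbf{21} (1967), 189--238.

\bibitem[Ba]{Ba} W.~Barth, \emph{Abelian surfaces with $(1,2)$-polarization}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10} (1987), 41--84.

\bibitem[BC]{BC} E.~S.~Barnes, M.~J.~Cohn, \emph{On the inner product of positive quadratic forms}, J. London Math. Soc. \textbf{12} (1975), 32--36.

\bibitem[BS]{BS} S.~B\"ocherer, R.~Schulze-Pillot, \emph{Paramodular groups and theta series}, arXiv:2011.09597.

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gr]{Gr} V.~Gritsenko, \emph{Irrationality of the moduli spaces of polarized abelian surfaces}, Internat. Math. Res. Notices (1994), 235--243.

\bibitem[HM]{HM} S.~Horinaga, Y.~Maeda, \emph{The Kodaira dimension of modular varieties of tube type}, arXiv:2611.41633.

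\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[Ig1]{Ig1} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem[Ig2]{Ig2} J.~Igusa, \emph{Schottky's invariant and quadratic forms}, E.~B.~Christoffel (Aachen/Monschau, 1979), Birkh\"auser, 1981, 352--362.

\bibitem[Kr]{Kr} A.~Krieg, \emph{Modular forms on half-spaces of quaternions}, Lecture Notes in Math. \textbf{1143}, Springer, 1985.

\bibitem[Ma]{Ma} S.~Ma, \emph{Universal abelian variety and Siegel modular forms}, arXiv:1810.04834.

\bibitem[MN]{MN} V.~O.~Marcucci, J.~C.~Naranjo, \emph{Prym varieties of double coverings of elliptic curves}, arXiv:1111.3340.

\bibitem[Mu]{Mu} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. \textbf{997}, Springer, 1983, 348--375.

\bibitem[Pi]{Pi} R.~Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften \textbf{209}, 1990.

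\bibitem[Po]{Po} W.~K.~F.~Poon, \emph{Kuga varieties of polarised abelian surfaces}, arXiv:2206.11656.

\bibitem[PSS]{PSS} F.~Poon, R.~Salvati Manni, G.~K.~Sankaran, \emph{Slopes of Siegel cusp forms and geometry of compactified Kuga varieties}, arXiv:2109.06142.

\bibitem[Ta1]{Ta1} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982), 425--439.

\bibitem[Ta2]{Ta2} Y.-S.~Tai, \emph{On the Kodaira dimensions of the moduli spaces of abelian varieties with non-principal polarizations}, Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 293--302.

\bibitem[Za]{Za} Yu.~G.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
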